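\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sm}{\setminus}
\newcommand{\tr}{^{\mathsf T}}

\title{Maximal Cliques in $c$-Closed Graphs:\\ A Tight Bound for $c=3$ and a Sharper Bound for General $c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$c$-closed} if every two non-adjacent vertices have fewer than $c$ common neighbors. Fox, Roughgarden, Seshadhri, Wei and Wein proved that a $c$-closed graph on $n$ vertices has at most $\min\{3^{(c-1)/3}n^2,\,4^{(c+4)(c-1)/2}n^{2-2^{1-c}}\}$ maximal cliques, and asked for the true exponent of $n$. Their lower bound has exponent $3/2$ for every $c\ge2$. We answer their question in the first open case: the maximum number of maximal cliques in a $3$-closed graph is $\Theta(n^{7/4})$. The construction joins a family of Baer subplanes to a subgraph of a unitary polarity graph. We also prove the upper bound $3^{c/3}n^{2-2^{1-c}}$ for every $c$. This bound holds for the larger class of \emph{weakly $c$-closed} graphs, for which the previous bound was quadratic in $n$. For $c\ge4$ the exponent lies between $7/4$ and $2-2^{1-c}$, and we do not determine it.
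\end{abstract}

\section{Introduction}

In a social network, two people with many friends in common are usually friends themselves. Fox, Roughgarden, Seshadhri, Wei and Wein~\cite{FRSWW} turned this observation, known as triadic closure, into a deterministic condition on a graph. They showed that the condition forces the number of maximal cliques to be polynomial, so that all maximal cliques can be listed efficiently. The degree of the polynomial was left open, and it is the subject of this paper.

\subsection{The model: $c$-closed graphs}

Both of the following definitions are from~\cite{FRSWW}. Throughout, $c$ is a positive integer.

\begin{definition}[$c$-closed graph]
A graph is \emph{$c$-closed} if any two distinct non-adjacent vertices have at most $c-1$ common neighbors.
\end{definition}

\begin{definition}[Weakly $c$-closed graph]\label{def:weak}
A graph is \emph{weakly $c$-closed} if its vertices can be ordered so that any two non-adjacent vertices $x<y$ have at most $c-1$ common neighbors that come after $x$.
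\end{definition}

Every $c$-closed graph is weakly $c$-closed. Let $F(n,c)$ be the largest number of maximal cliques in a $c$-closed graph on $n$ vertices. The main theorem of~\cite{FRSWW} is
\begin{equation}\label{eq:old}
F(n,c)\le\min\bigl\{3^{(c-1)/3}n^2,\ 4^{(c+4)(c-1)/2}n^{2-2^{1-c}}\bigr\}.
\end{equation}
The first of these two bounds was also proved for weakly $c$-closed graphs. In the other direction, the same paper gives $c$-closed graphs with $\Omega(c^{-3/2}2^{c/2}n^{3/2})$ maximal cliques. Thus for each fixed $c\ge3$ the exponent of $n$ was known to lie between $3/2$ and $2-2^{1-c}$. Finding it is the first open problem listed in~\cite{FRSWW}.

\subsection{Our contributions}

Our main result determines the order of $F(n,3)$.

\begin{theorem}\label{intro:lb}
There are $K_4$-free $3$-closed graphs on $n$ vertices with $\Omega(n^{7/4})$ triangles. Consequently $F(n,3)=\Theta(n^{7/4})$, and $F(n,c)=\Omega(n^{7/4})$ for every $c\ge3$.
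\end{theorem}

To our knowledge, no lower bound with exponent above $3/2$ was previously known for any fixed $c$. Our second result sharpens \eqref{eq:old} and weakens its hypothesis.

\begin{theorem}\label{intro:ub}
Any weakly $c$-closed graph on $n$ vertices has at most $3^{c/3}n^{2-2^{1-c}}$ maximal cliques. If $n\ge(2c)^{2^{c-1}}$, then it has at most $2c\cdot n^{2-2^{1-c}}$ maximal cliques.
\end{theorem}

Up to a factor $3^{1/3}$, the first statement combines the better coefficient in \eqref{eq:old} with the better exponent. The second shows that the exponential dependence on $c$ disappears when $n$ is very large. Together, Theorems~\ref{intro:lb} and~\ref{intro:ub} show that the maximum is also $\Theta(n^{7/4})$ for weakly $3$-closed graphs.

When $n$ is not so large, a factor of about $3^{c/3}$ is needed. A small change to the construction in~\cite{FRSWW} raises the factor $2^{c/2}$ in their lower bound to $3^{c/3}$.

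\begin{theorem}\label{intro:lb2}
For $c\ge4$ and $n\ge2c$ we have $F(n,c)=\Omega(c^{-3/2}3^{c/3}n^{3/2})$, with an absolute implied constant.
\end{theorem}

These results do not settle the problem for all $c$. For $c\ge4$, a gap remains between the exponents $7/4$ and $2-2^{1-c}$.

\subsection{Related work}

Moon and Moser~\cite{MM} proved that a graph on $k$ vertices has at most $3^{k/3}$ maximal cliques. Eschen, Ho\`ang, Spinrad and Sritharan~\cite{EHSS} proved that $F(n,2)=\Theta(n^{3/2})$, using projective planes for the lower bound.

Later work on $c$-closed graphs has treated near-cliques and bicliques~\cite{BHJRS,KKS}, small induced subgraphs~\cite{KN}, faster enumeration of maximal cliques~\cite{Man}, and maximal blow-ups of a fixed graph~\cite{BWWZ}. The last of these papers, from 2025, uses \eqref{eq:old} as its bound on the number of maximal cliques.

Cliques of a fixed size have been counted under related hypotheses. Alon and Shikhelman~\cite{AS} studied graphs with no $K_{s,t}$, and Loh, Tait, Timmons and Zhou~\cite{LTTZ} studied $K_r$-free graphs with no induced $K_{s,t}$. Appendix~D of the arXiv version of~\cite{FRSWW} shows that a $c$-closed graph of bounded clique number has $O(n^{2-2^{1-j}})$ cliques of size $j$. Theorem~\ref{intro:lb} shows that this is tight for $j=3$ and every $c\ge3$. Our proof of Theorem~\ref{intro:ub} adapts the convexity argument of that appendix, applying it to the final segments of maximal cliques instead of to all cliques of a given size.

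Our construction uses classical objects of finite geometry: unitary polarities, Baer subplanes and conics (see~\cite{Hir}). One part of our graph is a triangle-free induced subgraph of the unitary polarity graph, formed from a pencil of Hermitian curves. Subgraphs of this kind were studied by Mattheus and Pavese~\cite{MP}. We select the curves by the averaging argument that Erd\H{o}s~\cite{Erd} used for sum-free sets. The main new ingredient is a large family of Baer subplanes in which no two members share a non-orthogonal pair of the selected points.

\subsection{Organization}

Section~\ref{sec:init} recalls the quadratic upper bound in the form that we need. Section~\ref{sec:imp} proves Theorem~\ref{intro:ub}. Section~\ref{sec:lb}, which can be read independently, proves Theorems~\ref{intro:lb} and~\ref{intro:lb2}. Section~\ref{sec:open} lists open problems.

\subsection{Notation}

Graphs are finite and simple, and we identify a clique with its vertex set. The graph with no vertices has one maximal clique, the empty set. We write $G[X]$ for the subgraph of $G$ induced by $X$.

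In Sections~\ref{sec:init} and~\ref{sec:imp}, $G$ is a weakly $c$-closed graph with vertices $v_1<\dots<v_n$ ordered as in Definition~\ref{def:weak}, and $\mu$ is its number of maximal cliques. For non-adjacent $x<y$, let $D(x,y)$ be the set of common neighbors of $x$ and $y$ that come after $x$. Thus $|D(x,y)|\le c-1$.

\section{Initial Bound}\label{sec:init}

The next lemma comes from the peeling argument of~\cite{FRSWW}. We include the proof because we use the factor $1/2$.

\begin{lemma}\label{lem:init}
If $n\ge2$, then $\mu\le\frac12\,3^{(c-1)/3}n^2$.
\end{lemma}

\begin{proof}
Let $G_i=G[\{v_i,\dots,v_n\}]$, and fix $i<n$. Call a maximal clique $K$ of $G_i$ \emph{old} if $K\sm\{v_i\}$ is a maximal clique of $G_{i+1}$. The map $K\mapsto K\sm\{v_i\}$ is injective on the maximal cliques of $G_i$. So there are no more old cliques than there are maximal cliques of $G_{i+1}$.

If $K$ is not old, then $v_i\in K$, and the clique $K\sm\{v_i\}$ can be extended by some vertex $y>v_i$. Since $K$ is maximal in $G_i$, the vertex $y$ is not adjacent to $v_i$, and $K\sm\{v_i\}$ is a maximal clique of $G[D(v_i,y)]$. By the Moon--Moser bound there are at most $(n-i)3^{(c-1)/3}$ such cliques $K$. Summing over $i$ gives
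\[
\mu\le1+3^{(c-1)/3}\binom n2\le\tfrac12\,3^{(c-1)/3}n^2.\qedhere
\]
\end{proof}

\section{Improved Bound}\label{sec:imp}

\begin{theorem}[restatement of Theorem~\ref{intro:ub}]\label{thm:ub}
We have $\mu\le3^{c/3}n^{2-2^{1-c}}$. If $n\ge(2c)^{2^{c-1}}$, then $\mu\le2c\cdot n^{2-2^{1-c}}$.
\end{theorem}

We read each maximal clique backwards from its last vertex, and count how often two such readings separate. For $j\ge1$, the \emph{$j$-tail} of a clique $K$ is the set of its last $j$ vertices, or $K$ itself if $|K|<j$. Let $\cT_j$ be the set of $j$-tails of maximal cliques of $G$, and let $b_j=|\cT_j|$. For $S\in\cT_j$, let $d(S)\ge1$ be the number of members of $\cT_{j+1}$ whose $j$-tail is $S$. Then
\[
b_1\le n,\qquad b_j\le\mu,\qquad b_{j+1}=\sum_{S\in\cT_j}d(S).
\]

\begin{lemma}\label{lem:branch}
For every $j\ge1$,
\[
\sum_{S\in\cT_j}\binom{d(S)}2\le\binom c{j+1}\binom n2.
\]
In particular, $b_c=\mu$.
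\end{lemma}

\begin{proof}
If $S\in\cT_j$ is itself a maximal clique, then $d(S)=1$. Otherwise $|S|=j$, and each set counted by $d(S)$ has the form $S\cup\{w\}$, where $w$ precedes every vertex of $S$. So the left side counts the triples $(S,w,w')$ in which $w<w'$ both precede $S$ and both $S\cup\{w\}$ and $S\cup\{w'\}$ lie in $\cT_{j+1}$.

Fix such a triple and a maximal clique $K$ with $(j+1)$-tail $S\cup\{w\}$. The vertices of $K$ after $w$ are exactly those of $S$, so $w'\notin K$. By maximality, some $x\in K$ is not adjacent to $w'$. If $w$ is not adjacent to $w'$, we choose $x=w$. Since $S\cup\{w'\}$ is a clique, $x\notin S$, and hence $x\le w<w'$.

Every vertex of $S\cup\{w\}$ other than $x$ comes after $x$ and is adjacent to both $x$ and $w'$. Therefore
\[
S\cup\{w\}\subseteq D(x,w')\cup\{x\},
\]
and the set on the right has at most $c$ elements. The triple is determined by the pair $x<w'$ and the set $S\cup\{w\}$, because $w$ is the first element of that set. This proves the inequality.

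For $j\ge c$ the right side is zero, so $b_{j+1}=b_j$. Since $b_j=\mu$ for $j\ge n$, we get $b_c=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
The case $n=1$ is trivial, so let $n\ge2$ and put $\rho=\mu/n^2$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:branch},
\[
b_{j+1}^2\le b_j\sum_{S\in\cT_j}d(S)^2
=b_j\Bigl(b_{j+1}+2\sum_{S\in\cT_j}\binom{d(S)}2\Bigr)
\le b_j\,n^2\Bigl(\rho+\binom c{j+1}\Bigr).
\]
We apply this for $j=1,\dots,c-1$, starting from $b_1/n^2\le1/n$ and ending with $b_c/n^2=\rho$. Writing $i=c-1-j$, we obtain
\begin{equation}\label{eq:prod}
\rho\le n^{-2^{1-c}}\,\Phi(\rho),\qquad\text{where}\quad
\Phi(y)=\prod_{i=0}^{c-2}\Bigl(y+\binom ci\Bigr)^{\omega_i}
\quad\text{and}\quad\omega_i=2^{-i-1}.
\end{equation}
Note that $\sum_{i\ge0}\omega_i=\sum_{i\ge0}i\,\omega_i=1$.

\paragraph*{The bound for all $n$.}
Let $y=\frac12\,3^{(c-1)/3}$. By Lemma~\ref{lem:init} we have $\rho\le y$, so it suffices to show that $\Phi(y)\le3^{c/3}$. For $c=1$ the product is empty. For $c=2$ it equals $(1+y)^{1/2}<2<3^{2/3}$.

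For $c\ge3$ we have $y>1$, so extending the product to all $i\ge0$ can only increase it. Let $\theta=7/8$. The weighted AM--GM inequality gives
\[
\Phi(y)\le\theta^{-1}\prod_{i\ge0}\Bigl(\theta^i\Bigl(y+\binom ci\Bigr)\Bigr)^{\omega_i}
\le\theta^{-1}\sum_{i\ge0}\omega_i\theta^i\Bigl(y+\binom ci\Bigr)
=\frac87\Bigl(\frac89\,y+\frac12\Bigl(\frac{23}{16}\Bigr)^c\Bigr).
\]
Since $23/16<3^{1/3}$, we have $(23/16)^c<3^{c/3}$ and $y<\frac8{23}3^{c/3}$. Hence
\[
\Phi(y)<\frac87\Bigl(\frac{64}{207}+\frac12\Bigr)3^{c/3}<3^{c/3}.
\]

\paragraph*{The bound for large $n$.}
We have $\rho+\binom ci\le(1+\rho)c^i$, and so $\Phi(\rho)\le(1+\rho)c$. If $n^{2^{1-c}}\ge2c$, then \eqref{eq:prod} gives $\rho\le(1+\rho)/2$, that is, $\rho\le1$. Then $\Phi(\rho)\le2c$, and \eqref{eq:prod} gives the second statement.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

\subsection{The exponent $7/4$}

\begin{theorem}[quantitative form of Theorem~\ref{intro:lb}]\label{thm:lb}
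For every power $q\ge5$ of $5$, there is a $K_4$-free $3$-closed graph with at most $q^4$ vertices and at least $(\frac1{400}-o(1))q^7$ triangles, as $q\to\infty$.
\end{theorem}

To deduce Theorem~\ref{intro:lb}, take the largest such $q$ with $q^4\le n$ and add isolated vertices. Every triangle of a $K_4$-free graph is a maximal clique, and a $3$-closed graph is $c$-closed for all $c\ge3$. The matching upper bound for $c=3$ follows from \eqref{eq:old} or from Theorem~\ref{intro:ub}.

We first outline the construction. The projective plane over $\F_{q^2}$ has about $q^4$ points, and we join two of them when they are orthogonal under a Hermitian form. We then add about $q^4$ new vertices. Each is joined to the points of a Baer subplane, which is a copy of the projective plane over $\F_q$. Each of our subplanes contains about $q^3$ orthogonal pairs, which gives about $q^7$ triangles. The difficulty is to ensure that no two subplanes share more than two points. We achieve this by discarding a constant fraction of the points and by imposing a quadratic residue condition on the subplanes.

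\paragraph*{Preliminaries.}
For $z\in\F_{q^2}$ write $\bar z=z^q$. The group $U=\{\lambda\in\F_{q^2}:\lambda\bar\lambda=1\}$ is cyclic of even order $q+1$, and each of its elements has the form $z/\bar z$. Fix a generator $\kappa$ of $\F_{q^2}^*$, and put $\nu=\kappa\bar\kappa$. Then $\nu$ generates $\F_q^*$ and $\kappa/\bar\kappa$ generates $U$. In particular,
\begin{equation}\label{eq:nonsq}
\nu\text{ is not a square in }\F_q,\qquad\kappa/\bar\kappa\text{ is not a square in }U.
\end{equation}

Let $W=\F_{q^2}^3$, viewed as column vectors, with the Hermitian form $h(x,y)=x\tr\bar y$. A \emph{point} is a one-dimensional subspace $[x]$ of $W$. Two vectors or points are \emph{orthogonal} if $h(x,y)=0$, and $x$ is \emph{isotropic} if $h(x,x)=0$. Fix a nonzero isotropic vector $e$. For a non-isotropic point $[x]$, define
\[
\varphi(x)=\frac{h(x,e)\,h(e,x)}{h(x,x)}\in\F_q.
\]
This value does not depend on the representative $x$.

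A \emph{conjugation} is a map $\sigma\colon W\to W$ of the form $\sigma x=S\bar x$, for a matrix $S$, that satisfies $\sigma^2=\mathrm{id}$ and $h(\sigma x,\sigma y)=h(y,x)$. In terms of $S$, these conditions say that
\[
S\bar S=I\quad\text{and}\quad S\tr=S.
\]
We write $\det\sigma=\det S$, which lies in $U$. We say that $\sigma$ \emph{fixes} the point $[x]$ if $\sigma x=\alpha x$ for some scalar $\alpha$. In that case $\alpha\in U$. Writing $\alpha=z/\bar z$ and replacing $x$ by $zx$, we can then arrange that $\sigma x=x$.

\paragraph*{Construction.}
We begin by choosing the permitted values of $\varphi$. Let
\[
T_0=\{t\in\F_q^*:1-4t^2/\nu\text{ is a nonzero square in }\F_q\}.
\]
The equation $s^2+4t^2/\nu=1$ has $q-1$ or $q+1$ solutions $(s,t)\in\F_q^2$. Two of them have $t=0$, and by \eqref{eq:nonsq} none has $s=0$. Hence $|T_0|\ge(q-3)/2$.

A uniformly random $\F_5$-linear map $\psi\colon\F_q\to\F_5$ sends each nonzero element to $1$ with probability $1/5$. So we can fix $\psi$ such that the set $T=\{t\in T_0:\psi(t)=1\}$ satisfies
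\[
\frac{q-3}{10}\le|T|\le\frac q5.
\]
No three elements of $T$, distinct or not, sum to zero, because $\psi$ maps their sum to $3$.

The graph $G$ has vertex set $P\cup Z$, where
\begin{align*}
P&=\{\text{non-isotropic points }[x]:\varphi(x)\in T\},\\
Z&=\{\text{conjugations }\sigma:h(\sigma e,e)=\kappa\text{ and }\det\sigma\text{ is a square in }U\}.
\end{align*}
Its edges are as follows.
\begin{itemize}
\item Two points of $P$ are adjacent if they are orthogonal.
\item A point $[x]\in P$ is adjacent to $\sigma\in Z$ if $\sigma$ fixes $[x]$.
\item There are no edges inside $Z$.
\end{itemize}

We will use the following coordinates for a given $\sigma\in Z$. The vectors $e$ and $\sigma e$ are isotropic and $h(\sigma e,e)=\kappa\ne0$, so they span a nondegenerate two-dimensional subspace. Its orthogonal complement is a non-isotropic point fixed by $\sigma$. Choose a vector $u$ spanning this point with $\sigma u=u$, and put $\eta=h(u,u)\in\F_q^*$. The vectors with $\sigma x=x$ then form the three-dimensional $\F_q$-space
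\[
B_\sigma=\{ze+\bar z\,\sigma e+su:z\in\F_{q^2},\ s\in\F_q\}.
\]
For $x=ze+\bar z\,\sigma e+su$ we have
\begin{equation}\label{eq:coord}
h(x,e)\,h(e,x)=\nu z\bar z,\qquad h(x,x)=\bar\kappa z^2+\kappa\bar z^2+\eta s^2.
\end{equation}

\begin{claim}\label{cl:size}
We have $|P|=|T|q^3$ and $|Z|=q^3(q+1)/2$. In particular, $G$ has at most $q^4$ vertices.
\end{claim}

\begin{proof}
Extend $e$ to a basis $e,f,g$ of $W$ in which $g$ is isotropic, $h(g,e)=1$, and $f$ is orthogonal to both $e$ and $g$. Fix $\gamma\in\F_{q^2}^*$. The vectors with $h(x,e)=\gamma$ are those of the form $x=\alpha e+\beta f+\gamma g$, and they satisfy
\[
h(x,x)=\alpha\bar\gamma+\bar\alpha\gamma+\beta\bar\beta\,h(f,f).
\]
For each $\beta$, this takes each value in $\F_q$ for exactly $q$ choices of $\alpha$. So for every $r\in\F_q$, exactly $q^3$ vectors satisfy $h(x,e)=\gamma$ and $h(x,x)=r$.

A point with $\varphi(x)=t\ne0$ has a unique representative with $h(x,e)=1$, and for this representative $h(x,x)=1/t$. Hence $|P|=|T|q^3$.

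Likewise, there are $q^3$ isotropic vectors $e'$ with $h(e',e)=\kappa$. Fix one, and let $u'$ span the orthogonal complement of $\{e,e'\}$. The conjugations with $\sigma e=e'$ are exactly the conjugate-linear maps with
\[
e\mapsto e',\qquad e'\mapsto e,\qquad u'\mapsto\lambda u'\qquad(\lambda\in U).
\]
The determinant of such a map is $\lambda$ times a fixed element of $U$, so it is a square in $U$ for exactly half of the values of $\lambda$. This gives the formula for $|Z|$. Finally, $q^4/5+q^3(q+1)/2\le q^4$.
\end{proof}

The next two claims use the two properties of $T$.

\begin{claim}\label{cl:tf}
No three points of $P$ are pairwise orthogonal.
\end{claim}

\begin{proof}
Three pairwise orthogonal non-isotropic vectors $x_1,x_2,x_3$ form a basis of $W$. Expanding $e$ in this basis gives $0=h(e,e)=\varphi(x_1)+\varphi(x_2)+\varphi(x_3)$. But no three elements of $T$ sum to zero.
\end{proof}

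\begin{claim}\label{cl:line}
If $\sigma\in Z$, then $\sigma$ fixes no point of $P$ that lies in the span of $e$ and $\sigma e$.
\end{claim}

\begin{proof}
Such a point would have a representative $x=ze+\bar z\,\sigma e$. Put $w=\bar\kappa z^2$. By \eqref{eq:coord}, we have $w+\bar w=h(x,x)\ne0$ and $\varphi(x)^2/\nu=w\bar w/(w+\bar w)^2$. Therefore
\[
1-\frac{4\varphi(x)^2}{\nu}=\xi^2,\qquad\text{where }\xi=\frac{w-\bar w}{w+\bar w}.
\]
Since $\bar\xi=-\xi$ and $q$ is odd, either $\xi=0$ or $\xi\notin\F_q$. In neither case is $\xi^2$ a nonzero square in $\F_q$. This contradicts $\varphi(x)\in T_0$.
\end{proof}

The following claim is the key step.

\begin{claim}\label{cl:key}
Two distinct non-orthogonal points of $P$ have at most one common neighbor in $Z$.
\end{claim}

\begin{proof}
Suppose that $\sigma,\sigma'\in Z$, with matrices $S,S'$, both fix the distinct non-orthogonal points $[x],[y]\in P$. Let $L$ be the span of $x$ and $y$. We show that $S'$ is a scalar multiple of a rank-one perturbation of $S$, and then compare determinants.

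Write $\sigma x=\alpha x$, $\sigma y=\beta y$, $\sigma'x=\alpha'x$ and $\sigma'y=\beta'y$, with all four scalars in $U$. Then
\[
\alpha\bar\beta\,h(x,y)=h(y,x)=\alpha'\bar\beta'\,h(x,y).
\]
Since $h(x,y)\ne0$, the ratios $\alpha'/\alpha$ and $\beta'/\beta$ have a common value $\lambda\in U$. Thus $\sigma'=\lambda\sigma$ on $L$.

Let $v$ span $L^\perp$. Since $\sigma$ preserves $L$, it fixes $[v]$, and we may assume that $S\bar v=v$. The matrix $S'-\lambda S$ annihilates $\bar w$ for every $w\in L$, so each of its rows is a multiple of $v\tr$. It is also symmetric. Hence
\begin{equation}\label{eq:rankone}
S'=\lambda(S+\tau vv\tr)\qquad\text{for some }\tau\in\F_{q^2}.
\end{equation}

Put $a=h(v,e)=v\tr\bar e$. If $a=0$, then $e\in L$ and so $\sigma e\in L$. Then $L$ is the span of $e$ and $\sigma e$, and the point $[x]$ contradicts Claim~\ref{cl:line}. So $a\ne0$. Both $\bar e\tr S\bar e=h(\sigma e,e)$ and $\bar e\tr S'\bar e=h(\sigma'e,e)$ equal $\kappa$. Thus \eqref{eq:rankone} gives $\kappa=\lambda(\kappa+\tau a^2)$, that is,
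\begin{equation}\label{eq:tau}
\tau a^2=\kappa(\bar\lambda-1).
\end{equation}
If $\tau=0$, then $\lambda=1$ and $\sigma'=\sigma$, as required.

Suppose instead that $\tau\ne0$, so that $\lambda\ne1$. Divide \eqref{eq:tau} by its conjugate and use $\bar\lambda-1=-\bar\lambda(\lambda-1)$. This gives
\begin{equation}\label{eq:ratio}
-\frac{\tau}{\bar\tau}=\frac{\kappa}{\bar\kappa}\,\bar\lambda\Bigl(\frac{\bar a}{a}\Bigr)^2.
\end{equation}
Next, from $S\bar v=v$ and $v\tr\bar S=\bar v\tr$ we get
\[
I=S'\bar S'=I+\bigl(\tau+\bar\tau+\tau\bar\tau\,h(v,v)\bigr)\,v\bar v\tr,
\]
so $1+\tau h(v,v)=-\tau/\bar\tau$. Since $S^{-1}v=\bar v$, the determinant formula for a rank-one perturbation and \eqref{eq:ratio} now give
\[
\frac{\det S'}{\det S}=\lambda^3\bigl(1+\tau\,v\tr S^{-1}v\bigr)
=\lambda^3\bigl(1+\tau h(v,v)\bigr)
=\frac{\kappa}{\bar\kappa}\Bigl(\frac{\lambda\bar a}{a}\Bigr)^2.
\]
As $\lambda\bar a/a\in U$, the right side is not a square in $U$, by \eqref{eq:nonsq}. But $\det S$ and $\det S'$ are both squares in $U$, a contradiction.
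\end{proof}

Theorem~\ref{thm:lb} follows from Claim~\ref{cl:size} and the next two claims.

\begin{claim}\label{cl:closed}
The graph $G$ is $K_4$-free and $3$-closed.
\end{claim}

\begin{proof}
A copy of $K_4$ would have at most one vertex in $Z$, so it would contradict Claim~\ref{cl:tf}. We now show that every non-adjacent pair has at most two common neighbors.

\textbf{Case 1}: two points $[x],[y]\in P$. Exactly one point of $W$ is orthogonal to both, so they have at most one common neighbor in $P$. By Claim~\ref{cl:key}, they have at most one in $Z$.

\textbf{Case 2}: a point $[x]\in P$ and a conjugation $\sigma\in Z$. A common neighbor is a point that is fixed by $\sigma$ and orthogonal to $x$. It is then also orthogonal to $\sigma x$. Since $\sigma$ does not fix $[x]$, the vectors $x$ and $\sigma x$ are independent. So there is at most one such point.

\textbf{Case 3}: two conjugations in $Z$. Their common neighbors lie in $P$, and by Claim~\ref{cl:key} they are pairwise orthogonal. By Claim~\ref{cl:tf} there are at most two of them.
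\end{proof}

\begin{claim}\label{cl:count}
The graph $G$ has at least $(\frac1{400}-o(1))q^7$ triangles.
\end{claim}

\begin{proof}
Fix $\sigma\in Z$. The points fixed by $\sigma$ correspond bijectively to the $q^2+q+1$ points of the projective plane $\Pi$ of the $\F_q$-space $B_\sigma$. For $x,y\in B_\sigma$ we have $h(x,y)=h(\sigma x,\sigma y)=h(y,x)$. So $h$ restricts to an $\F_q$-valued symmetric bilinear form on $B_\sigma$. This form is nondegenerate because $B_\sigma$ spans $W$.

We first count the neighbors of $\sigma$. For $t\in T$, consider the quadratic form
\[
Q_t(z,s)=t(\bar\kappa z^2+\kappa\bar z^2+\eta s^2)-\nu z\bar z
\]
on $B_\sigma$. After extending scalars to $\F_{q^2}$, the functions $z,\bar z,s$ are independent linear coordinates. In these coordinates $Q_t$ is the sum of $t\eta s^2$ and a binary form with discriminant $\nu^2(1-4t^2/\nu)\ne0$. Thus $Q_t$ is nondegenerate, and the conic $Q_t=0$ has exactly $q+1$ points in $\Pi$.

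None of these points is isotropic. Indeed, by \eqref{eq:coord}, the equations $Q_t=0$ and $h(x,x)=0$ force $z=0$ and then $s=0$. Again by \eqref{eq:coord}, the conic therefore consists exactly of the non-isotropic points of $\Pi$ with $\varphi(x)=t$. So the neighborhood $X\subseteq\Pi$ of $\sigma$ has size
\[
m=|T|(q+1)\ge\frac{(q-3)(q+1)}{10}.
\]

We count the edges inside $X$ by the usual eigenvalue argument. Let $A$ be the symmetric $0$--$1$ matrix, indexed by $\Pi$, that records orthogonality, including on the diagonal. Each point of $\Pi$ is orthogonal to $q+1$ points of $\Pi$, and any two distinct points are both orthogonal to exactly one. So $A$ has row sums $q+1$ and $A^2=qI+J$, where $J$ is the all-ones matrix. On the orthogonal complement of the all-ones vector, every eigenvalue of $A$ is therefore $\pm\sqrt q$. Since $X$ has no isotropic points,
\[
2\,|E(G[X])|=\mathbf 1_X\tr A\mathbf 1_X\ge\frac{(q+1)m^2}{q^2+q+1}-m\sqrt q\ge\Bigl(\frac1{100}-o(1)\Bigr)q^3.
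\]
Each edge of $G[X]$ forms a triangle with $\sigma$. Different choices of $\sigma$ give different triangles, and $|Z|\ge q^4/2$.
\end{proof}

\subsection{The dependence on $c$}

\begin{theorem}[restatement of Theorem~\ref{intro:lb2}]
For $c\ge4$ and $n\ge2c$ we have $F(n,c)=\Omega(c^{-3/2}3^{c/3}n^{3/2})$.
\end{theorem}

\begin{proof}
We use the blow-up from~\cite[Section~4]{FRSWW}, but we start from a graph with many triangles instead of a graph of girth five. Let $m=\lceil c/3\rceil\ge2$ and $k=\lfloor n/m\rfloor\ge3$. There is a $C_4$-free graph $H$ on $k$ vertices with $\Omega(k^{3/2})$ triangles~\cite{AS}. Any two vertices of $H$ have at most one common neighbor.

Replace each vertex $x$ of $H$ by a clique $V_x=\{x_1,\dots,x_m\}$. For each edge $xy$ of $H$, join $x_i$ to $y_j$ whenever $i\ne j$. Add isolated vertices to reach $n$ vertices in total.

Consider non-adjacent vertices $x_i$ and $y_j$. If $xy$ is not an edge of $H$, their common neighbors lie in a single class $V_z$, so there are at most $m$ of them. If $xy$ is an edge of $H$, then $i=j$. The common neighbors then lie in at most three classes and do not have index $i$, so there are at most $3(m-1)$ of them. Since $m\le3(m-1)\le c-1$, the graph is $c$-closed.

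For each triangle $xyz$ of $H$, choose one of $x_i,y_i,z_i$ for every $i$, not all from the same class. This gives $3^m-3$ cliques. Each of them meets two classes, so any vertex extending it would lie in $V_x\cup V_y\cup V_z$. This is impossible, because the clique already uses every index. So these cliques are maximal. Distinct triangles of $H$ share no edge, and so they give distinct cliques. The total is $\Omega(3^mk^{3/2})=\Omega(c^{-3/2}3^{c/3}n^{3/2})$.
\end{proof}

\section{Open problems and future directions}\label{sec:open}

\paragraph*{The exponent for larger $c$}
\begin{itemize}
\item Is $F(n,c)=\Theta(n^{2-2^{1-c}})$ for every fixed $c$? This is now known for $c\le3$. The next case asks for $4$-closed graphs with $\Omega(n^{15/8})$ maximal cliques.
\item Is there any fixed $c$ for which the exponent exceeds $7/4$? For fixed $c$, the proof of Theorem~\ref{thm:ub} gives $b_3=O(n^{7/4})$. So in such an example, almost all maximal cliques would have at least four vertices.
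\end{itemize}

\paragraph*{The dependence on $c$}
\begin{itemize}
\item Determine the order of $F(n,c)$ when $c$ grows with $n$. In particular, can the exponent $7/4$ of Theorem~\ref{intro:lb} and the factor $3^{c/3}$ of Theorem~\ref{intro:lb2} be achieved by one construction, for $n$ polynomial or exponential in $c$, up to factors polynomial in $c$?
\end{itemize}

\end{document}
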